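\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
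\newcommand{\dsec}{\delta_{\mathrm{sec}}}
\newcommand{\dric}{\delta_{\mathrm{Ric}}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title[Sign rigidity under integrable and critical pinching]
{Curvature Sign Rigidity under Integrable and Critical Pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the sectional curvature, or the Ricci tensor, of a connected Riemannian $n$-manifold is at each point positive, negative, or zero. Gao, Liu and Zhang proved that locally uniform pinching prevents a change of sign. We replace their hypotheses by integrability conditions with optimal exponents.

For sectional curvature it suffices that the reciprocal of the pinching ratio be locally in $L^1$ when $n\ge4$, and locally in $L^2$ when $n=3$. The flat set of a nonflat metric then has measure zero. Neither exponent can be lowered. In particular, $\T^3$ carries a smooth sign-changing metric whose reciprocal pinching ratio lies in $L^p$ for every $p<2$. Under locally uniform pinching we show that the flat set lies in countably many curves.

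For Ricci curvature it suffices that $(\dric-\frac1{n-1})^{-1}$ be positive and locally integrable, and this exponent is also optimal. On a closed manifold no gap is needed: the critical bound $\dric\ge\frac1{n-1}$ already forces a single sign.
\end{abstract}

\maketitle

\section{Introduction and main results}

The curvature of a surface can change sign freely. In higher dimensions the Bianchi identity couples the curvatures of different planes, and it can keep a region of positive curvature from ending. Gao, Liu and Zhang \cite{GLZ} showed that it does so when the curvature is locally uniformly pinched, and that it need not when the pinching degenerates. We determine how much degeneration is permitted, and we answer several questions left open in \cite[Section 8.3]{GLZ}.

Manifolds are smooth, connected, without boundary, and of dimension $n\ge3$. Metrics are smooth, and are complete only where this is stated. We write $\Ein=\Ric-\frac12\Scal\,g$, so that $\diver\Ein=0$.

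\subsection{The two sign trichotomies}

We use the terminology of \cite{GLZ}. The \emph{sectional trichotomy} holds if $M$ is the union of the set $\cP_{\sec}$ where all sectional curvatures are positive, the set $\cN_{\sec}$ where all are negative, and the set $\cZ_{\sec}$ where $\Rm=0$. The \emph{Ricci trichotomy} and the sets $\cP_{\Ric},\cN_{\Ric},\cZ_{\Ric}$ are defined in the same way from the Ricci eigenvalues $\lambda_i$. Off the respective zero sets put
\[
\dsec=\frac{\min_\sigma|K(\sigma)|}{\max_\sigma|K(\sigma)|},\qquad
\dric=\frac{\min_i|\lambda_i|}{\max_i|\lambda_i|},\qquad
\delta_c=\frac1{n-1}.
\]
Theorems 1.5 and 1.7(a) of \cite{GLZ} exclude a change of sign when $\dsec$, respectively $\dric-\delta_c$, has a positive lower bound on each compact set.

\subsection{A common tensor theorem}

The \emph{distortion} of a symmetric tensor $T\ge0$ is
\[
\cK_T=\frac{(\tr T)^n}{\det T}\quad\text{where }T\ne0,\qquad
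\cK_T=0\quad\text{where }T=0.
\]
It is infinite where $T$ is singular and nonzero.

\begin{theorem}[Support rigidity under integrable distortion]\label{thm:support}
Let $T\ge0$ be a locally integrable symmetric $2$-tensor with
\begin{equation}\label{eq:test}
\int_M\inner{T}{\Hess\phi}\dd V=0\qquad\text{for all }\phi\in C_c^\infty(M).
\end{equation}
If $\cK_T\in L^1_{\mathrm{loc}}(M)$, then either $T=0$ almost everywhere or $T>0$ almost everywhere.
\end{theorem}

Theorem 1.3 of \cite{GLZ} assumes, equivalently, that $\cK_T$ is locally bounded, and it excludes open zero sets. Their Corollary 2.3 admits an unbounded condition number whose suprema over concentric spheres are integrable in the radius. Theorem~\ref{thm:support} needs no such supremum bound.

For bounded distortion, \eqref{eq:test} belongs to the theory of adjoint solutions of Fabes and Stroock \cite{FS}. Our hypothesis is modeled on the integrable dilatation of Iwaniec and \v Sver\'ak \cite{IS}. Testing a positive tensor against a Monge--Amp\`ere solution is an idea of Serre \cite{Serre}; we combine it with a Hopf barrier. Harnack inequalities for nondivergence equations with integrable ellipticity ratio are studied in \cite{KL,Bowman}.

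\subsection{Sectional-curvature results}

Set $p_3=2$, and $p_n=1$ for $n\ge4$.

\begin{theorem}[Sectional sign rigidity]\label{thm:sec}
Assume the sectional trichotomy, and suppose that
\[
\int_{\cP_{\sec}\cap L}\dsec^{-p_n}\dd V<\infty
\qquad\text{for every compact }L\subset M.
\]
Then either $\cP_{\sec}=\varnothing$, or $\cN_{\sec}=\varnothing$ and $\cZ_{\sec}$ has measure zero. The same holds with $\cP_{\sec}$ and $\cN_{\sec}$ exchanged.
\end{theorem}

For $n=3$ this follows from Theorem~\ref{thm:support}. The exponent $1$ for $n\ge4$ uses the uncontracted Bianchi identity.

\begin{theorem}[Optimality of the exponents]\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a metric on $\T^3$ that satisfies the sectional trichotomy, has both signs, and has $\dsec^{-1}\in L^p(\T^3\setminus\cZ_{\sec})$ for every $p<2$.
\item For every $n\ge3$ there is an incomplete metric that satisfies both trichotomies and has both signs, such that $\dsec^{-1}$ and $(\dric-\delta_c)^{-1}$ are positive and in $L^p$ on the nonflat set for every $p<1$.
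\end{enumerate}
\end{theorem}

Whether a closed or complete metric with the sectional trichotomy can change sign at all was left open in \cite{GLZ}. Part (a) shows that it can. That paper also leaves open whether the flat set of a uniformly pinched metric can have positive measure or dimension $n-1$. It is in fact much smaller.

\begin{theorem}[The flat set]\label{thm:flat}
Assume the sectional trichotomy, that $g$ is not flat, and that $\dsec$ has a positive lower bound on the nonflat part of each compact set. Then $\cZ_{\sec}$ is contained in a countable union of smooth curves. In every dimension there are such metrics for which $\cZ_{\sec}$ is a circle.
\end{theorem}

Open flat regions under a one-sided curvature bound were studied by Panov and Petrunin \cite{PP}, who proved that they are two-convex.

\subsection{Ricci-curvature results}

\begin{theorem}[Integrable Ricci gap]\label{thm:ric}
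Assume the Ricci trichotomy. Suppose that $\dric>\delta_c$ on $\cP_{\Ric}$ and that $(\dric-\delta_c)^{-1}$ is integrable on $\cP_{\Ric}\cap L$ for every compact $L$. Then either $\cP_{\Ric}=\varnothing$, or $\cN_{\Ric}=\varnothing$ and $\cZ_{\Ric}$ has measure zero. The same holds with the signs exchanged.
\end{theorem}

\begin{theorem}[The critical constant on closed manifolds]\label{thm:closed}
Let $M$ be complete and satisfy the Ricci trichotomy, with $\dric\ge\delta_c$ off $\cZ_{\Ric}$. If $\cN_{\Ric}\ne\varnothing$, then no component of $\cP_{\Ric}$ is relatively compact. In particular, if $M$ is closed, only one Ricci sign occurs.
\end{theorem}

By \cite[Theorem 1.8]{GLZ}, for each $0<\delta<\delta_c$ there is a closed sign-changing metric with $\dric\ge\delta$. Hence the bound $\dric\ge\delta$ forces one sign on closed manifolds \emph{if and only if} $\delta\ge\delta_c$. Theorem~\ref{thm:closed} also rules out closed sign-changing metrics with $\dric\equiv\delta_c$, which is the closed critical case of the exact pinching problem in \cite{GLZ}. Incomplete ones exist by \cite[Theorem 1.7(c)]{GLZ}. Positivity of $-\Ein$ also plays a role in Yin's recent work \cite{Yin} on a different question, the compactness of manifolds with pinched nonnegative Ricci curvature.

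\section{Divergence-free tensors and support rigidity}\label{sec:tensors}

\subsection{A Monge--Amp\`ere barrier}

By a \emph{standard ball} we mean a normal ball of radius $r$, equipped with the metric $r^{-2}g$ and identified with the unit ball $B_1\subset\R^n$ by normal coordinates, whose metric coefficients are within a small dimensional constant of $\delta_{ij}$ in $C^2$. For centers in a compact set, all balls of radius at most some $r_0>0$ are standard. On a standard ball we again call the metric $g$.

\begin{lemma}[Barrier]\label{lem:barrier}
There are dimensional constants $\eps_0,C>0$ with the following property. Given a standard ball and $0\le f\in C_c^\infty(B_2)$ with $\int f\dd x\le\eps_0$, there are a smooth function $\psi$ and a smooth symmetric tensor $\beta$ on $B_1$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\psi\le1$, $\psi\ge\frac14$ on $B_{1/2}$, and $\psi<0$ outside $B_{3/4}$;
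\item $|\nabla\psi|\le C$, and $|\nabla\psi|\ge\frac12$ outside $B_{1/4}$;
\item $\beta\ge g$, $\det\beta\ge f$, and $\Hess\psi\ge\beta-8g$;
\item $|\nabla_a\beta_{bc}-\nabla_b\beta_{ac}|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{CNS}, the problem $\det D^2v=2^nf+\eps_0$ in $B_2$, $v=0$ on $\partial B_2$, has a smooth convex solution $v\le0$. Alexandrov's estimate $\sup|v|^n\le C\int\det D^2v$ (see \cite[Chapter 2]{Figalli}) and convexity give $|v|+|Dv|\le\frac1{10}$ on $B_1$ when $\eps_0$ is small. Put
\[
\psi=1-2|x|^2+v,\qquad\beta=\Hess v+2g.
\]
Then (i) and (ii) are immediate. On a standard ball $\beta\ge D^2v+g$ and $\Hess|x|^2\le3g$, which gives (iii). The tensor in (iv) is a contraction of $\Rm$ with $\nabla v$.
\end{proof}

We call $(\psi,\beta)$ a \emph{barrier}. For $\lambda\ge2$ put $w=\psi_+^\lambda$ and $\phi=\psi_+^{\lambda+1}/(\lambda+1)$. Then $\phi\in C^2_c(B_1)$, and
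\begin{equation}\label{eq:hessphi}
\nabla\phi=w\nabla\psi,\qquad
\Hess\phi\ge w\,(\beta-8g+\lambda\,\mathrm d\psi\otimes\mathrm d\psi).
\end{equation}
Identity \eqref{eq:test} extends to $C^2_c$ by approximation. So every $T\ge0$ satisfying it obeys
\begin{equation}\label{eq:basic}
\int w\inner{T}{\beta}+\lambda\int w\,T(\nabla\psi,\nabla\psi)\le8\int w\tr T.
\end{equation}

\subsection{Proof of support rigidity}

The following criterion will be used twice.

\begin{proposition}[Propagation of zeros]\label{prop:criterion}
Let $T\ge0$ be locally integrable and satisfy \eqref{eq:test}. Let $\kappa\in L^1_{\mathrm{loc}}$ vanish where $T=0$, and suppose that $\kappa>0$ and $T\ge\kappa^{-1}(\tr T)g$ elsewhere. Assume that there are $C_1,\alpha>0$ such that
\begin{equation}\label{eq:criterion}
\int_{\{T\ne0\}}w\Bigl(\frac{\det\beta}{\kappa}\Bigr)^\alpha\tr T\le C_1\int w\tr T
\end{equation}
for every standard ball, every barrier, and every $\lambda\ge2$. If $\{T=0\}$ has positive measure, then $T=0$ almost everywhere.
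\end{proposition}

\begin{proof}
Choose $A$ with $C_1A^{-\alpha}\le\frac14$ and put $\eps_1=\eps_0/(4A)$. We claim that on a standard ball
\begin{equation}\label{eq:epsreg}
\int_{B_{1/4}}\kappa\dd x<\eps_1\quad\Longrightarrow\quad T=0\text{ a.e. on }B_{1/2}.
\end{equation}
Choose $L\ge1$ with $\int_{B_1\cap\{\kappa>L\}}\kappa\dd x<\eps_1$, and set
\[
E=B_{1/4}\cup(B_1\cap\{\kappa>L\}),\qquad\lambda=128L.
\]
Take $0\le f_j\in C_c^\infty(B_2)$ converging to $2A\kappa1_E$ in $L^1$ and almost everywhere, with $\int f_j\le\eps_0$. Let $w_j$ be the weight of the barrier for $f_j$, and put $I_j=\int w_j\tr T$ and $E_j=E\cap\{f_j<A\kappa\}$.

By \eqref{eq:criterion}, the set $E\setminus E_j$ contributes at most $I_j/4$ to $I_j$. On $B_1\setminus E$ we have $T(\nabla\psi,\nabla\psi)\ge\tr T/(4L)$. So by \eqref{eq:basic} this set contributes at most $32LI_j/\lambda=I_j/4$. Therefore
\[
4^{-\lambda}\int_{B_{1/2}}\tr T\le I_j\le2\int_{E_j}\tr T.
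\]
The right side tends to zero by dominated convergence. This proves \eqref{eq:epsreg}.

If $\{T=0\}$ has positive measure, it contains a Lebesgue point of $\kappa$ with value zero. Small balls around that point satisfy the hypothesis of \eqref{eq:epsreg}. Hence the open set $O$ of points near which $T=0$ almost everywhere is nonempty. For $y\in O$, repeated use of \eqref{eq:epsreg} doubles the radius of a zero ball around $y$ until it reaches $r_0/2$. Since $r_0$ is locally uniform, $O$ is closed. Thus $O=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Take $\kappa=\cK_T$. At almost every point where $T\ne0$, the least eigenvalue of $T$ is at least $\det T/(\tr T)^{n-1}=\tr T/\kappa>0$. By the arithmetic--geometric mean inequality,
\[
\inner T\beta\ge n(\det T\det\beta)^{1/n}=n\Bigl(\frac{\det\beta}{\kappa}\Bigr)^{1/n}\tr T.
\]
So \eqref{eq:basic} implies \eqref{eq:criterion} with $\alpha=1/n$.
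\end{proof}

\subsection{Truncation to one sign}

As in \cite{GLZ}, we apply these results to the part of the curvature that has a given sign.

\begin{lemma}[Truncation]\label{lem:trunc}
If a smooth tensor $X$ vanishes on the boundary of an open set $U$, then $1_UX$ is locally Lipschitz and $\nabla(1_UX)=1_U\nabla X$ almost everywhere.
\end{lemma}

\begin{proof}
A segment joining a point of $U$ to a point outside $U$ meets $\partial U$, which gives the Lipschitz bound. The derivative of a Lipschitz function vanishes almost everywhere on its zero set \cite{EG}.
\end{proof}

Under either trichotomy, let $U$ be a union of components of the positive or negative set. Then $1_U\Ein$ is divergence-free and satisfies \eqref{eq:test}. In the sectional case $1_U\Rm$ also satisfies the second Bianchi identity almost everywhere.

\section{Sectional curvature}

\subsection{Proof of sectional sign rigidity}

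Let $R=1_{\cP_{\sec}}\Rm$ and $T=-1_{\cP_{\sec}}\Ein$. For the negative statement use $R=-1_{\cN_{\sec}}\Rm$ and $T=1_{\cN_{\sec}}\Ein$; the proof is the same. In an orthonormal frame write $K_{ij}=R_{ijij}\ge0$. Then
\[
T(e_1,e_1)=\sum_{2\le i<j\le n}K_{ij},
\]
so $T\ge n^{-1}\dsec(\tr T)g$ wherever $T\neq0$. It suffices to prove that $T$ is either zero almost everywhere or nonzero almost everywhere, because $\cP_{\sec}$ and $\cN_{\sec}$ are open.

If $n=3$, the eigenvalues of $T$ are sectional curvatures of $R$. Thus $\cK_T\le27\dsec^{-2}$, and Theorem~\ref{thm:support} applies.

Let $n\ge4$. We verify \eqref{eq:criterion} with $\alpha=\frac12$ and $\kappa=n/\dsec$ on $\{T\ne0\}$. Fix a barrier. Using generalized Kronecker symbols, as for the Lovelock tensors \cite{Lovelock}, define
\begin{align*}
q_k&=\tfrac14\,\delta^{ija_1\dots a_k}_{pqb_1\dots b_k}R_{ijpq}\,\beta_{a_1b_1}\cdots\beta_{a_kb_k},&&0\le k\le n-2,\\
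(T_k)_{ab}&=\tfrac14\,\delta^{aija_1\dots a_k}_{bpqb_1\dots b_k}R_{ijpq}\,\beta_{a_1b_1}\cdots\beta_{a_kb_k},&&0\le k\le n-3.
\end{align*}
The tensors $T_k$ are symmetric and locally Lipschitz, with
\[
T_0=T,\qquad\tr T_k=(n-2-k)q_k,\qquad\inner{T_k}{\beta}=q_{k+1}.
\]
In a frame that diagonalizes $\beta$, with eigenvalues $\beta_i\ge1$,
\begin{equation}\label{eq:qk}
q_k=k!\sum_{|I|=k}\Bigl(\prod_{l\in I}\beta_l\Bigr)\sum_{i<j,\ i,j\notin I}K_{ij}.
\end{equation}
In particular $0\le q_{k-1}\le q_k$. For a unit vector $e$, the number $T_k(e,e)$ is the expression $q_k$ formed from the restrictions of $R$ and $\beta$ to $e^\perp$. Hence $T_k\ge0$.

\begin{lemma}[Divergence estimate]
Almost everywhere, $|\diver T_k|\le C(n)\,q_k$.
\end{lemma}

\begin{proof}
Apply $\nabla_a$ to $(T_k)_{ab}$. The term containing $\nabla R$ vanishes by the Bianchi identity, which settles $k=0$. Each other term contains $\nabla_a\beta_{a_1b_1}$, antisymmetrized in $a$ and $a_1$. This factor is bounded by Lemma~\ref{lem:barrier}(iv).

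In an eigenframe the remaining factors of $\beta$ give $\prod_{l\in I}\beta_l$ for a set $I$ of size $k-1$, and the Kronecker symbol forces $i,j,p,q\notin I$. The restriction of $R$ to the span of $\{e_l:l\notin I\}$ has nonnegative sectional curvature. Its norm is therefore at most a dimensional multiple of its scalar curvature. By \eqref{eq:qk}, $|\diver T_k|\le Cq_{k-1}\le Cq_k$.
\end{proof}

Pairing $T_k$ with \eqref{eq:hessphi} and integrating by parts gives
\[
\int w\,(q_{k+1}-8\tr T_k)\le-\int w\inner{\diver T_k}{\nabla\psi}\le C\int w\,q_k.
\]
By induction,
\begin{equation}\label{eq:top}
\int w\,q_{n-2}\le C(n)\int w\tr T.
\end{equation}
At a point where $T\neq0$, label the eigenframe so that $K_{12}$ is the largest $K_{ij}$. Then $K_{12}\ge c(n)\tr T$ and $K_{34}\ge\dsec K_{12}$. Since every $\beta_i\ge1$, formula \eqref{eq:qk} yields
\[
q_{n-2}\ge\det\beta\Bigl(\frac{K_{12}}{\beta_1\beta_2}+\frac{K_{34}}{\beta_3\beta_4}\Bigr)
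\ge2\sqrt{K_{12}K_{34}\det\beta}
\ge c(n)\sqrt{\dsec\det\beta}\,\tr T.
\]
Together with \eqref{eq:top} this is \eqref{eq:criterion}. Proposition~\ref{prop:criterion} completes the proof of Theorem~\ref{thm:sec}.\qed

\subsection{The flat set}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
By Theorem~\ref{thm:sec} only one sign occurs, and $T=\mp\Ein\ge0$ vanishes on no open set. Proposition 3.4 of \cite{GLZ} states that a nonzero smooth divergence-free tensor with $T\ge\kappa^{-1}(\tr T)g\ge0$, for a constant $\kappa$, satisfies $\int_{B_r(y)}\tr T\ge cr^\kappa$ for small $r$. Applying it locally shows that $\Rm$ vanishes to finite order at each point.

Let $Z_k$ be the set where the order is exactly $k\ge1$. Fix $y\in Z_k$, and let $R^\circ$ be the degree-$k$ Taylor polynomial of the components of $\Rm$ in normal coordinates at $y$. It inherits the pinching inequality, and it satisfies the Bianchi identity with ordinary derivatives.

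Suppose that $R^\circ$ is invariant under translation in two orthonormal directions $e_1,e_2$. Then, for every $c$,
\[
\partial_cR^\circ_{1212}=-\partial_1R^\circ_{2c12}-\partial_2R^\circ_{c112}=0.
\]
Thus $R^\circ_{1212}\equiv0$, and pinching gives $R^\circ\equiv0$, a contradiction. So $\{e:\partial_eR^\circ\equiv0\}$ has dimension at most one.

That space is the common kernel, at $y$, of the differentials of the partial derivatives of order $k-1$ of the components of $\Rm$. All these derivatives vanish on $Z_k$, and $n-1$ of them have independent differentials. Hence $Z_k$ lies in a smooth curve near $y$. Countably many such neighborhoods cover $\bigcup_kZ_k$.

For the last assertion, consider
\[
\mathrm dt^2+(1-t^4)^2\mathrm d\theta^2+(t-t^5)^2g_{\Sph^{n-2}}
\]
on the product of a circle and a small $(n-1)$-ball with radial coordinate $t$. The curvature operator is diagonal on decomposable forms. Its eigenvalues are asymptotic to $12t^2$, $20t^2$, $4t^2$ and, if $n\ge4$, $10t^2$. The metric is therefore uniformly pinched, and it is flat exactly on the circle $t=0$.
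\end{proof}

\section{Sharpness and examples for sectional curvature}

\subsection{Local examples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We use the collar construction of \cite[Theorem 6.5]{GLZ} with a different profile. Let $F(s)=e^{-(\log s)^2}$ for $s>0$, and $F(s)=0$ for $s\le0$. For $\mathrm dr^2+f^2g_{\Sph^{n-1}}$ with $f=r\mp F(r-1)$, the radial and tangential curvatures are
\[
K_{\mathrm{rad}}=\pm\frac{F''}f,\qquad K_{\mathrm{tan}}=\pm\frac{2F'\mp(F')^2}{f^2}.
\]
For small $s=r-1>0$ both have the sign $\pm$, and
\[
\dsec=\frac{K_{\mathrm{tan}}}{K_{\mathrm{rad}}}\sim\frac s{|\log s|},\qquad
\dric-\delta_c=\frac{n-2}{n-1}\,\dsec.
\]
Attach thin collars of the two signs to the open Euclidean unit ball, along two open spherical caps with disjoint closures. The result is smooth, and $|\log s|/s\in L^p$ near $0$ for every $p<1$.
\end{proof}

On the positive collar the distortion of $-\Ein$ is comparable to $\dsec^{-1}$. Thus the exponent in Theorem~\ref{thm:support} is optimal as well.

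\subsection{A sign-changing metric on the three-torus}

Let $\mu(s)=e^{-2/s}$ for $s>0$, and $\mu(s)=0$ for $s\le0$. On $(0,1)$ we have $0<\mu'<1$ and $\mu''>0$.

\begin{proposition}[Closed sign change]\label{prop:torus}
There is a metric $g_0$ on $\T^3$ with the sectional trichotomy, for which $\cP_{\sec}$ and $\cN_{\sec}$ are nonempty and have disjoint closures. Each of these sets has the form $U=\{\rho>0\}$, where $\rho<1$ is smooth near $\overline U$ and has $0$ as a regular value. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $|\Rm|+|\nabla\Rm|\le C\rho^{-a}\mu(\rho)$ on $U$, for some constants $C,a$;
\item every tangent plane of $\partial U$ contains a vector $X$ with $\Hess\rho(X,X)>0$.
\end{enumerate}
\end{proposition}

The positive set surrounds the edges of a cubic lattice, and the negative set surrounds the edges of the dual lattice. They are cut from convex hypersurfaces in Euclidean and Minkowski space, respectively.

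\begin{proof}
\emph{Step 1: a convex graph.}
Let $\eta=1/100$. Choose a smooth even convex function $\varphi$ with $\varphi(s)=|s|$ for $|s|\ge\eta$, and put $\bar u(x)=\sum_{i=1}^3\varphi(x_i)$. For small $t\ne0$, equip $\R^3\times\R$ with the form $|\mathrm dx|^2+t\,\mathrm dz^2$, and set
\[
G_0=\bar u(x)-z,\qquad
G_1=\tfrac12(|x|^2+tz^2)-(1+t)z+\tfrac58,\qquad
\rho=G_1-G_0.
\]
Write $\one=(1,1,1)$. At $t=0$,
\begin{equation}\label{eq:rho0}
\rho=\tfrac12|x-\one|^2-\tfrac78-\sum_i\bigl(\varphi(x_i)-x_i\bigr),
\end{equation}
and each term of the sum lies in $[0,\eta]$ on the cube $[0,1]^3$. By the implicit function theorem, the equation $G:=G_0+\mu(\rho)=0$ defines a graph $z=u_t(x)$ over a neighborhood of the cube. It depends smoothly on $t$, and $\rho<1$ on it. The induced metric $g_t=|\mathrm dx|^2+t\,\mathrm du_t^2$ is Riemannian. Its curvature is $t/(1+t|Du_t|^2)$ times the tensor of $2\times2$ minors of $D^2u_t$.

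Let $Q_t$ be the deformed cube
\[
Q_t=\{x:\ x_i\ge0,\ x_i+tu_t(x)\le1+t,\ i=1,2,3\}.
\]
On the unit cube $|x-\one|^2\le3-\sum x_i$, and $\frac74+6\eta<2(1-\eta)^2$. So \eqref{eq:rho0} shows that, on $Q_t$ and for small $t$,
\begin{equation}\label{eq:location}
\rho\ge0\ \Rightarrow\ \textstyle\sum x_i<\frac43,\qquad
\rho\le0\ \Rightarrow\ \text{at most one }x_i\text{ is}\le\eta.
\end{equation}
Where $\rho\le0$, the functions $u_t$ and $\bar u$ have the same jets and $D^2\bar u$ has rank at most one. Hence the curvature vanishes there. Where $\rho>0$, differentiate $G(x,u_t(x))=0$ twice. On the tangent space of the graph this gives
\[
-G_z\,D^2u_t=(1-\mu')D^2\bar u+\mu'g_t+\mu''\,\mathrm d\rho^2>0.
\]
Since $G_z<0$, all sectional curvatures there have the sign of $t$. This region contains $x=0$.

\emph{Step 2: mirrors.}
Call the faces $x_i=0$ of $Q_t$ \emph{near} and the other faces \emph{far}. The reflection $x_i\mapsto-x_i$ preserves $G_0$ and $G_1$. The $i$th far face lies in the hyperplane $x_i+tz=1+t$, whose normal is $(e_i,1)$. Reflection in this hyperplane preserves $G_1$, whose center lies on it. It also preserves $G_0$ near the face, where $\varphi(x_i)=x_i$.

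Thus every face is the fixed set of a local isometric reflection of the graph that preserves $\rho$. Two faces that meet are orthogonal unless both are far. Far faces meet only where $\sum x_i\ge2-o(1)$.

\emph{Step 3: developing the flat part.}
Let $A_t=I+t\one\one^{\mathsf T}$. We map $W=Q_t\cap\{\sum x_i>\frac43\}$ isometrically into $(\R^3,A_t)$. Where all $x_i\ge\eta$ we have $g_t=A_t$, and we take $\xi=x$. Where $x_3<\eta$, define $\xi$ by
\[
(A_t\xi)_i=x_i+t\bar u(x)\quad(i=1,2),\qquad
\xi_3=\eta-\int_{x_3}^\eta\sqrt{\frac{1+2t+t\varphi'(s)^2}{1+3t}}\dd s.
\]
To see that this is an isometry, let $\gamma$ be the inverse Gram matrix of $(e_1,1)$ and $(e_2,1)$, and put $y_i=x_i+t\bar u$. Then
\[
g_t=\gamma^{ij}\mathrm dy_i\,\mathrm dy_j+\frac{1+2t+t\varphi'(x_3)^2}{1+2t}\,\mathrm dx_3^2.
\]
The form $A_t$ has the same expression, with $(A_t\xi)_i$, $\xi_3$ and $1$ in place of $y_i$, $x_3$ and $\varphi'$. Use the symmetric formulas where $x_1<\eta$ or $x_2<\eta$.

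The resulting smooth map tends to the identity in $C^1$ as $t\to0$. It takes the faces of $W$ on $\partial Q_t$ to those of the polyhedron
\[
\Pi_t=\{\xi:\ \xi_i\ge b_t,\ (A_t\xi)_i\le1+t\},
\]
where $b_t\to0$ is the value of $\xi_3$ at $x_3=0$. So it identifies $W$ with a part of $\Pi_t$ that contains $\Pi_t\cap\{\sum\xi_i\ge\frac75\}$.

\emph{Step 4: duality and gluing.}
Fix a small $t>0$ and put $t'=-t/(1+3t)<0$, so that $A_{t'}=A_t^{-1}$. The polyhedron $\Pi_t$ is homothetic to $\{\xi\ge0,\ A_t\xi\le\one\}$. The isometry $\xi\mapsto\one-A_t\xi$ from $(\R^3,A_t)$ to $(\R^3,A_{t'})$ takes this set to
\[
\{\zeta\ge0,\ A_{t'}\zeta\le(1+3t)^{-1}\one\}.
\]
Hence there is a similarity $\Pi_t\to\Pi_{t'}$, close to $\xi\mapsto\one-\xi$, that exchanges near and far faces.

Cut $\Pi_t$ along $\sum\xi_i=\frac32$. Replace the lower half by the corresponding part of $(Q_t,g_t)$. Using the similarity, replace the upper half by the corresponding part of $(Q_{t'},g_{t'})$, rescaled. By Step 3 nothing changes in a slab around the cut. The result is a cube with a smooth metric and with curved regions of both signs.

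The edges between two far faces have been discarded from both pieces. So, by Step 2, each boundary point has a neighborhood that is a fundamental domain for commuting isometric reflections of a smooth metric. Eight mirror copies of the cube therefore form a smooth Riemannian manifold. It is homeomorphic, hence diffeomorphic, to $\T^3$.

\emph{Step 5: the boundary.}
Take a point with $\rho=0$. By \eqref{eq:location} we may assume $x_1,x_2>\eta$. There $\partial_i\rho=x_i-1+o(1)$ for $i=1,2$, while $(1-x_1)^2+(1-x_2)^2\ge\frac34-o(1)$. Thus $\mathrm d\rho\ne0$. Near this point $u_t=\bar u+\mu(\rho)$ and the graph of $\bar u$ is flat, which gives (i).

The graph of $\bar u$ is ruled by the planes spanned by $(e_1,1)$ and $(e_2,1)$. Along a line in such a plane, $\rho=G_1$ has positive second derivative. The two graphs agree to infinite order at the point, and the ruling plane meets $T\partial U$ in at least a line. This gives (ii).
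\end{proof}

\subsection{Reaching every exponent below two}

We modify $g_0$ twice inside each curved set $U$. We describe the case $U=\cP_{\sec}$. For $\cN_{\sec}$, reverse the signs of the perturbations and of the curvature.

\begin{lemma}[Polynomial degeneration]\label{lem:poly}
There is a smooth metric $g_1$, equal to $g_0$ off $U$, such that on $U$
\begin{equation}\label{eq:poly}
K\ge c\,\mu(\rho),\qquad|\Rm|+|\nabla\Rm|\le C\rho^{-a}\mu(\rho)
\end{equation}
for some positive constants $c,C,a$.
\end{lemma}

\begin{proof}
For a symmetric tensor $B$ and an orthonormal pair $X,Y$, put
\begin{align*}
b(X,Y)={}&\Hess\rho(X,X)B(Y,Y)+\Hess\rho(Y,Y)B(X,X)\\
&-2\Hess\rho(X,Y)B(X,Y).
\end{align*}
This depends only on the plane, and is linear in $B$. By Proposition~\ref{prop:torus}(ii) and a partition of unity, there is a smooth $B>0$ near $\overline U$ with $b>0$ on the tangent planes of $\partial U$. Let $g_1=g_0-2\eps\mu(\rho)B$.

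Put $Z=(X\rho)Y-(Y\rho)X$. The variation formula for curvature shows that the numerator of $K(X\wedge Y)$ changes by
\[
\eps\bigl[\mu''B(Z,Z)+\mu'\bigl(b(X,Y)+O(|Z|)\bigr)+O(\mu)\bigr]+O\bigl(\eps^2(\mu'')^2\bigr).
\]
Near $\partial U$ we have $b\ge c-C|Z|$. Also $c\mu''|Z|^2-C\mu'|Z|\ge-C'(\mu')^2/\mu''$. As $\rho\downarrow0$, each of $(\mu')^2/\mu''$, $\mu$ and $(\mu'')^2$ is $o(\mu')$. So the change is at least $c\eps\mu'/2$ on a collar independent of $\eps\le1$. On the rest of $U$, positivity persists for small $\eps$. The upper bounds follow from Proposition~\ref{prop:torus}(i), after increasing $a$.
\end{proof}

The second modification concentrates the large curvatures in thin tubes. It is a rapidly oscillating perturbation, in the spirit of Nash \cite{Nash}. We write $\cond$ for the ratio of the extreme eigenvalues of a positive matrix.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
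\emph{Periodic profiles.}
Fix a cutoff $\chi$ on $\R^2$, equal to $1$ for $|y|\le\frac14$ and supported in $|y|<\frac12$. Fix a smooth $m\ge0$ of integral one, supported in the unit disc. For $0<\tau<\frac1{10}$ define functions on $\R^2/\mathbb Z^2$ by
\[
\Phi=c_0\chi(y)\sqrt{|y|^2+\tau^2},\qquad
m_\tau=\tau^{-2}m(y/\tau),\qquad
\Delta\Psi=m_\tau-1,
\]
where $\Psi$ has mean zero. For a small $c_0>0$ independent of $\tau$,
\begin{equation}\label{eq:Phi}
D^2\Phi\ge-\tfrac16I,\qquad
|D^2\Phi|\le\frac C{\max(|y|,\tau)},\qquad
D^2\Phi\ge\frac c\tau I\ \text{ for }|y|\le\tau.
\end{equation}
The $C^k$ norms of $\Phi$ and $\Psi$ are $O(\tau^{-k-2})$.

\emph{The model at a point.}
Represent a curvature tensor on $\R^3$ by the symmetric matrix whose value on a unit vector is the curvature of the orthogonal plane. At a point of $U$, take $g_1$-normal coordinates in which this matrix is $\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. Put $\lambda_0=\min\lambda_i$, $\Lambda=\max\lambda_i/\lambda_0$ and $\ell=\tau^{10}$. With $y^{(3)}=(x_1,x_2)/\ell$, set
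\[
h^{(3)}=-2\ell^2\bigl[(\lambda_3-\lambda_0)\Psi(y^{(3)})(\mathrm dx_1^2+\mathrm dx_2^2)+\lambda_0\Phi(y^{(3)})\,\mathrm dx_3^2\bigr].
\]
The Euclidean linearized curvature of $h^{(3)}$ is
\[
(\lambda_3-\lambda_0)(m_\tau-1)\,e_3\otimes e_3+\lambda_0\operatorname{cof}D^2\Phi,
\]
where the cofactor matrix acts on $e_3^\perp$. Define $h^{(1)}$ and $h^{(2)}$ cyclically, and let $h=\sum h^{(i)}$. Adding the linearized curvature of $h$ to $\operatorname{diag}(\lambda_i)$ gives $S=\sum S_i$, where
\[
S_i=\lambda_0\bigl(\tfrac13I+\operatorname{cof}D^2\Phi(y^{(i)})\bigr)+(\lambda_i-\lambda_0)\,m_\tau(y^{(i)})\,e_i\otimes e_i\ge\tfrac16\lambda_0I.
\]
By \eqref{eq:Phi}, $\cond S_i\le C/|y|$ when $|y|>\tau$. When $|y|\le\tau$, the two transverse eigenvalues are comparable to $\lambda_0/\tau$, and the third lies between $\lambda_0/3$ and $C\Lambda\lambda_0/\tau^2$. There $\cond S_i\le C\Lambda/\tau$. The condition number of a sum of positive matrices is at most the largest of their condition numbers. Hence, for $0<p<2$, the mean of $(\cond S)^p$ over a period cube is at most
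\begin{equation}\label{eq:mean}
C_p\,(1+\Lambda^p\tau^{2-p}).
\end{equation}

\emph{Patching.}
Fix a large $j_0$. Multiply a dyadic partition of unity in $\rho$ by partitions at scale $2^{-j^2}$, for $j\ge j_0$. This gives smooth functions $\chi_\alpha\ge0$ with $\sum\chi_\alpha\le1$, and with equality in $U$ near $\partial U$, that have these properties:
\begin{itemize}
\item $\chi_\alpha$ is supported in a ball $B_\alpha\subset U$ of radius $\tau_\alpha=2^{-j^2}$, on which $\rho\asymp2^{-j}$;
\item the balls have bounded overlap, and $|\nabla^k\chi_\alpha|\le C_k\tau_\alpha^{-k}$.
\end{itemize}
Let $h_\alpha$ and $S_\alpha$ be the model at the center of $B_\alpha$, with $\tau=\tau_\alpha$. Put
\[
g=g_1+\sum_\alpha\chi_\alpha h_\alpha.
\]
The function $\mu(\rho)$ varies by a bounded factor on $B_\alpha$, and it is at most $\exp(-c2^j)$ there. The $k$th derivatives of $\chi_\alpha h_\alpha$ are $O(2^{C_kj^2}\mu(\rho))$ and tend to zero as $j\to\infty$. So $g$ is smooth, and it agrees with $g_1$ to infinite order off $U$.

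The curvature tensor is linear in the second derivatives of the metric, with constant coefficients, plus terms involving only the $1$-jet. On $B_\alpha$ consider the $1$-jet of $\chi_\alpha h_\alpha$, the terms in which a derivative falls on $\chi_\alpha$, and the variation of $\Rm(g_1)$. By \eqref{eq:poly} and $\ell=\tau^{10}$, each is $O(2^{aj}\tau_\alpha\mu(\rho))$. Thus, uniformly as $j_0\to\infty$,
\[
\Rm(g)=\Bigl(1-\sum\chi_\alpha\Bigr)\Rm(g_1)+\sum\chi_\alpha S_\alpha+o(\mu(\rho)).
\]
The tensors in this convex combination have sectional curvature at least $c\mu(\rho)$. For large $j_0$, therefore, $g$ is positively curved on $U$, and
\[
\dsec^{-1}\le C\Bigl(1+\sum_\alpha1_{B_\alpha}\cond S_\alpha\Bigr).
\]
By \eqref{eq:poly}, $\Lambda\le C2^{aj}$ on $B_\alpha$. So \eqref{eq:mean} is bounded independently of $\alpha$ for each $p<2$. The period $\ell$ is smaller than the radius of $B_\alpha$, and the overlap is bounded. It follows that $\int_U\dsec^{-p}\dd V<\infty$.
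\end{proof}

\section{Ricci curvature: the integrable gap and the endpoint}

In this section $m=n-1$, $\cP=\cP_{\Ric}$ and $\cN=\cN_{\Ric}$.

\subsection{The integrable gap}

\begin{proof}[Proof of Theorem~\ref{thm:ric}]
Let $T=-1_\cP\Ein$. At a point of $\cP$, normalize the Ricci eigenvalues to lie in $[1,1/\dric]\subset[1,m]$. The eigenvalues $\tau_i=\frac12\Scal-\lambda_i$ of $T$ satisfy
\[
\tau_i\ge\tfrac12(m-\dric^{-1})\ge\dric-\delta_c,\qquad
\tau_i+\tau_j=\sum_{k\ne i,j}\lambda_k\ge1\quad(i\ne j).
\]
So at most one of them is less than $\frac12$, and $\cK_T\le C(n)/(\dric-\delta_c)$. Now apply Theorem~\ref{thm:support}. For the negative statement use $T=1_\cN\Ein$.
\end{proof}

\subsection{The critical cone}

From now on assume the hypotheses of Theorem~\ref{thm:closed}, with $\cN\neq\varnothing$. The tensors $-1_\cP\Ein$ and $1_\cN\Ein$ take values in the closed cone
\[
\cC=\bigl\{\tfrac12(\tr r)g-r:\ r\ge0,\ \lambda_{\max}(r)\le m\lambda_{\min}(r)\bigr\}.
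\]

\begin{lemma}[Variance inequality]\label{lem:cone}
Let $0\ne T\in\cC$ and let $\nu$ be a unit vector. Put $\tau_0=T(\nu,\nu)$, and let $\tau_1,\dots,\tau_m$ be the eigenvalues of $T$ restricted to $\nu^\perp$. Then $T\ge0$. The number $a$ defined by $\sqrt a=\frac1m\sum_{i\ge1}\sqrt{\tau_i}$ is positive, and
\[
|\tau_i-\tau_j|\le2\tau_0\quad(i,j\ge1),\qquad
\sum_{i\ge1}(\sqrt{\tau_i}-\sqrt a)^2\le\Bigl(1-\frac1m\Bigr)\tau_0.
\]
In particular, if $\tau_0=0$, then $T$ is a positive multiple of $g-\nu\otimes\nu$.
\end{lemma}

\begin{proof}
Normalize $\lambda_{\min}(r)=1$. Complete $e_0=\nu$ by an eigenbasis in $\nu^\perp$, and write $r(e_i,e_i)=1+x_i$, so that $0\le x_i\le D:=m-1$. Put
\[
X=\sum_{i\ge1}x_i,\qquad x=\max_{i\ge1}x_i,\qquad\sigma=\tfrac12(D+X+x_0).
\]
Then $\tau_i=\sigma-x_i$ for all $i$, and $\tau_0=\frac12(D+X-x_0)\ge\frac12X$. Since $\nu$ is arbitrary, $T\ge0$. The first inequality follows from $|\tau_i-\tau_j|\le X$. Also $\sum_{i\ge1}\tau_i=m\sigma-X>0$, so $a>0$.

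Let $d_i=\sqrt\sigma-\sqrt{\tau_i}\ge0$. Since $(\sqrt\sigma+\sqrt{\tau_i})^2\ge\sigma+3\tau_i\ge4\sigma-3x>0$,
\[
\sum_{i\ge1}d_i^2\le\frac{xX}{4\sigma-3x}.
\]
We claim that $(4\sigma-3x)\tau_0\ge xX$. The left side is concave in $x_0\in[0,D]$, and $x\le\min(D,X)$. At $x_0=0$ it is at least $\frac14(D+X)^2\ge xX$. At $x_0=D$ it equals $\frac12(4D+2X-3x)X\ge xX$. This proves the claim, so $\sum d_i^2\le\tau_0$. Finally, because $d_i\ge0$,
\[
\sum(\sqrt{\tau_i}-\sqrt a)^2=\sum d_i^2-\frac1m\Bigl(\sum d_i\Bigr)^2\le\Bigl(1-\frac1m\Bigr)\sum d_i^2.\qedhere
\]
\end{proof}

\subsection{Distance from the negative set}

The next lemma is a version of the maximum principle for stationary varifolds \cite{White}. The one after it adapts the second-variation arguments of Frankel \cite{Frankel} and Ilmanen \cite{Ilmanen} for minimal hypersurfaces.

\begin{lemma}[Mean concavity]\label{lem:concave}
Let $h$ be smooth near $y\in\overline\cN$, with $\nabla h(y)\ne0$. If $h|_{\overline\cN}$ has a local maximum at $y$, then the trace of $\Hess h(y)$ over $\nabla h(y)^\perp$ is nonpositive.
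\end{lemma}

\begin{proof}
Suppose that the trace is positive, and consider the compact set $\{T\in\cC:\tr T=1\}$ at $y$. By Lemma~\ref{lem:cone}, $\inner T{\Hess h}>0$ at those of its points where $T(\nabla h,\nabla h)=0$. Hence $\inner T{\Hess h+\lambda\,\mathrm dh^2}>0$ on the whole set for large $\lambda$.

The function $k=e^{\lambda h}-\dist(\cdot,y)^4$ then has a strict local maximum on $\overline\cN$ at $y$, and $\inner{\Ein}{\Hess k}>0$ on $\cN$ near $y$. Test $1_\cN\Ein$ against $(k-k(y)+\eps)_+^3$ times a cutoff equal to one near $y$. For small $\eps$, derivatives of the cutoff contribute nothing on $\cN$. The integral is positive because $\cN$ meets every neighborhood of $y$. This contradicts \eqref{eq:test}.
\end{proof}

Suppose that $U$ is a relatively compact component of $\cP$. Put
\[
T=-1_U\Ein,\qquad f=\dist(\cdot,\overline\cN),\qquad\nu=\nabla f,\qquad\theta=1-\frac1m.
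\]
The function $f$ is locally semiconcave off $\overline\cN$ \cite{MM}. It therefore has a second-order Taylor expansion almost everywhere there. Its distributional Hessian is the pointwise Hessian plus a nonpositive singular measure \cite[Chapter 6]{EG}.

\begin{lemma}[Hessian comparison]\label{lem:comparison}
There is a constant $C_0$ such that, almost everywhere in $U$,
\[
H:=\Bigl(\frac\theta f+C_0\Bigr)T(\nu,\nu)-\inner T{\Hess f}>0.
\]
\end{lemma}

\begin{proof}
Let $x\in U$ be a point with a second-order expansion, and put $t=f(x)>0$. Let $\gamma:[0,t]\to M$ be a shortest unit-speed geodesic from $y\in\overline\cN$ to $x$. Along $\gamma$ we have $f(\gamma(s))=s$, and the smooth function $t/2+\dist(\gamma(t/2),\cdot)$ touches $f$ from above at $x$. These two facts give $\Hess f(\nu,\cdot)=0$ at $x$.

Take $\tau_i$ and $a$ from Lemma~\ref{lem:cone} at $x$. Extend $e_0=\nu$ and the eigenbasis $e_1,\dots,e_m$ to parallel fields along $\gamma$. Put $\ell_0=0$, $\ell_i=\sqrt{\tau_i/a}\le m$ for $i\geq1$, and $j_i(s)=1-(1-\ell_i)s/t$. For small $z\in\R^n$, let $L(z)$ be the length of the curve
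\[
\gamma_z(s)=\exp_{\gamma(s)}\Bigl(\sum_{i=0}^mz_ij_i(s)e_i(s)\Bigr).
\]
The map $z\mapsto\gamma_z(0)$ gives normal coordinates at $y$. The variation formulas give $\mathrm dL(0)=-\mathrm dz_0$ and, for $i\ge1$,
\[
\partial_i^2L(0)=\frac{(1-\ell_i)^2}t-\int_0^tj_i^2K(e_i\wedge\gamma')\dd s.
\]
If $\gamma_z(0)\in\overline\cN$, then $f(\gamma_z(t))\le L(z)$. Hence, for each $\eps>0$, the smooth function
\[
h(z)=t+\tfrac12\sum_{i,k\ge1}\ell_i\ell_kz_iz_k\Hess f(e_i,e_k)-\eps|z|^2-L(z)
\]
has a local maximum on $\overline\cN$ at $y$. Apply Lemma~\ref{lem:concave}, let $\eps\to0$, and multiply by $a$.

All the geodesics involved lie in one compact set and have bounded length, and $|j_i^2-1|\le C|1-\ell_i|$. We obtain
\[
\inner T{\Hess f}\le\frac1t\sum_{i\ge1}(\sqrt a-\sqrt{\tau_i})^2+C\sum_{i\ge1}a|1-\ell_i|-a\int_0^t\Ric(\gamma',\gamma')\dd s.
\]
By Lemma~\ref{lem:cone}, the first term is at most $\theta\tau_0/t$, and $a|1-\ell_i|\le|a-\tau_i|\le2\tau_0$. The last integral is positive, since $\gamma$ avoids $\cN$ for $s>0$ and ends in $\cP$.
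\end{proof}

\subsection{Proof of rigidity at the endpoint}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Suppose that a component $U$ as above exists. Let $\Theta(t)=t^{-\theta}e^{-C_0t}$. Choose a smooth nondecreasing $\zeta$ that vanishes for $t\le\frac12$ and equals one for $t\ge1$, and put $\zeta_\eps(t)=\zeta(t/\eps)$.

The tensor $Y=(\zeta_\eps\Theta)(f)\,T$ is nonnegative, Lipschitz, and compactly supported off $\overline\cN$. Since the singular part of the Hessian of $f$ is nonpositive, integration by parts gives
\[
\int\inner{\diver Y}{\nabla f}+\int\inner Y{\Hess f}\ge0.
\]
Write $S=\Scal$. Using $\diver T=0$, $\Theta'=-(\theta/t+C_0)\Theta$ and $0\le T\le\frac12Sg$ on $U$, we get
\begin{equation}\label{eq:flux}
\int_U\zeta_\eps\Theta H\le\int_U\zeta_\eps'\Theta\,T(\nu,\nu)\le C\eps^{-1-\theta}\int_{U\cap\{f<\eps\}}S.
\end{equation}

Each point of $U\cap\{f<\eps\}$ is within $\eps$ of a point where $S\le0$. Taylor's formula gives $S\le\eps|\nabla S|+C\eps^2$ there, and hence
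\[
S\le C\eps^2+\frac{\eps^2|\nabla S|^2}{S+\eps^2}.
\]
Since $S=0$ on $\partial U$, the function $1_U\log(1+S/\eps^2)$ is Lipschitz with compact support. Therefore
\[
\int_U\frac{|\nabla S|^2}{S+\eps^2}=-\int_U\log\Bigl(1+\frac S{\eps^2}\Bigr)\Delta S\le C|\log\eps|.
\]
The right side of \eqref{eq:flux} is thus $O(\eps^{1-\theta}|\log\eps|)$, which tends to zero because $\theta<1$. By Lemma~\ref{lem:comparison} and monotone convergence, the left side has a positive limit, possibly infinite. This is a contradiction.
\end{proof}

\section{Summary and open problems}

\subsection{The sharp conditions}

Under the relevant trichotomy, each condition below forces a single sign.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Setting & Sufficient condition & Counterexamples\\
\midrule
Sectional, $n=3$ & $\dsec^{-1}\in L^2_{\mathrm{loc}}$ & $L^p$, $p<2$, closed\\
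Sectional, $n\ge4$ & $\dsec^{-1}\in L^1_{\mathrm{loc}}$ & $L^p$, $p<1$, incomplete\\
Ricci & $0<(\dric-\delta_c)^{-1}\in L^1_{\mathrm{loc}}$ & $L^p$, $p<1$, incomplete\\
Ricci, closed & $\dric\ge\delta_c$ & $\dric\ge\delta$, $\delta<\delta_c$ \cite{GLZ}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{What is not proved}

For $n\ge4$ our sectional counterexamples are incomplete. We have not decided whether a closed manifold of dimension at least four can satisfy the sectional trichotomy with both signs. Theorem~\ref{thm:sec} shows that $\dsec^{-1}$ would have to be nonintegrable on both the positive and the negative set. The construction of Proposition~\ref{prop:torus} does not extend directly, since the codimension-two skeleta of dual cubic lattices are disjoint in dimension three but meet in higher dimensions.

For Ricci curvature, Theorem~\ref{thm:closed} does not cover complete manifolds on which every positive component is unbounded. The existence of closed sign-changing metrics with $\dric\equiv\delta<\delta_c$ also remains open.

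\end{document}
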